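\documentclass[12pt,a4paper]{amsart}
\calclayout
\usepackage[utf8]{inputenc}
\usepackage{mathrsfs}
\usepackage{mathtools}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{asp}{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks
\begin{document}
\title[Critical superprocesses with stable branching]
{A short proof of the limit theorems for critical superprocesses with stable branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ren, Song and Sun found the decay of the survival probability, and the limit law conditioned on survival, for critical superprocesses whose branching mechanism is stable with a spatially dependent index. We give a short proof of their theorem that uses only the cumulant equation and the convergence of the mean semigroup. The main point is that an explicit function of the averaged cumulant has an asymptotically constant time derivative, uniformly over all testing functions. Both limit theorems are read off from this fact. No spine decomposition, excursion measure or Karamata theory is needed. The proof gives the conditional limit for every non-negative testing function with a finite positive integral against the dual eigenfunction, whether or not the lowest index is attained.
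\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Let $\{(Z_n)_{n\geq 0};P\}$ be a critical Galton--Watson process. When the offspring variance is finite and positive, $P(Z_n>0)$ is of order $1/n$ (Kolmogorov \cite{Kol}), and $Z_n/n$ conditioned on $Z_n>0$ is asymptotically exponential (Yaglom \cite{Yag}); see also \cite{KNS}. The theory for infinite variance is due to Zolotarev \cite{Zol} and Slack \cite{Slack}. Suppose that the offspring generating function is $s+(1-s)^{1+\alpha}l(1-s)$, with $\alpha\in(0,1]$ and $l$ slowly varying at $0$. Then $P(Z_n>0)$ varies regularly with index $-1/\alpha$, and
\[
\{P(Z_n>0)Z_n;P(\cdot\,|\,Z_n>0)\}\xrightarrow[n\to\infty]{\operatorname{law}}\mathbf z^{(\alpha)},
\]
where
\begin{equation}\label{eq:Zolotarev}
E[e^{-u\mathbf z^{(\alpha)}}]=1-(1+u^{-\alpha})^{-1/\alpha},\quad u>0.
\end{equation}
Goldstein and Hoppe \cite{GH} and Vatutin \cite{Vat} carried these results over to finitely many types. Hering and Hoppe \cite{HH} and Asmussen and Hering \cite[Section VI.4]{AH} treated branching particle systems in general spaces.

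For critical superprocesses with finite second moments, the corresponding theorems can be found in \cite{EP,RSZ,HKMPR}. For continuous-state branching processes without second moments, see \cite{KP,RYZ}. Ren, Song and Sun \cite{RSS} considered superprocesses with the branching mechanism $-\beta(x)z+\kappa(x)z^{\gamma(x)}$. They showed that Slack's results hold with $\alpha=\gamma_0-1$, where $\gamma_0$ is the essential infimum of $\gamma$. Their proof is built on spine decompositions.

The closest later work is by Cardona-Tob\'on, Kyprianou and Mart\'in-Ch\'avez \cite{CKM}. It covers general non-local mechanisms under a regular variation hypothesis, with bounded testing functions, and takes almost sure extinction as an assumption. As its authors explain, the survival estimate there is proved by a modification of the spine argument of \cite{RSS}, and the conditional limit by the method of \cite[Section VI.4]{AH}.

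In this paper we prove the whole theorem of \cite{RSS}, extinction included, by elementary estimates on the cumulant equation. The non-local mechanisms of \cite{CKM} are not considered.

\subsection{Model and results}
The setting is that of \cite{RSS}. Let $E$ be a locally compact separable metric space. We write $\mathscr B^+(E)$ for the non-negative Borel functions on $E$, $\mathscr B_b^+(E)$ for the bounded ones among them, and $\mathcal M^1_E$ for the finite Borel measures. The integral of $f$ against $\mu$ is $\mu(f)$, and $\|\mu\|:=\mu(1)$.

Let $\{(\xi_t)_{t\geq0};(\Pi_x)_{x\in E}\}$ be a Hunt process on $E$ with lifetime $\zeta$, and let
\[
\psi(x,z)=-\beta(x)z+\kappa(x)z^{\gamma(x)},\quad x\in E,\ z\geq0,
\]
where $\beta,\kappa,\gamma$ are bounded Borel functions with $\kappa>0$ and $1<\gamma<2$. The \emph{$(\xi,\psi)$-superprocess} $\{(X_t)_{t\geq0};(\mathbf P_\mu)_{\mu\in\mathcal M^1_E}\}$ is the $\mathcal M^1_E$-valued Hunt process with
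\begin{equation}\label{eq:Laplace}
\mathbf P_\mu[e^{-X_t(f)}]=e^{-\mu(V_tf)},\quad f\in\mathscr B^+_b(E).
\end{equation}
Here the cumulant $V_tf$ is the unique locally bounded non-negative solution of
\[
V_tf(x)+\Pi_x\Big[\int_0^{t\wedge\zeta}\psi\big(\xi_s,V_{t-s}f(\xi_s)\big)ds\Big]=\Pi_x[f(\xi_t)\mathbf 1_{t<\zeta}].
\]
Put $P^\beta_tf(x):=\Pi_x[e^{\int_0^t\beta(\xi_s)ds}f(\xi_t)\mathbf 1_{t<\zeta}]$. We use two standard facts \cite[Proposition 2.27 and Theorem 2.23]{Li}: for $f\in\mathscr B_b^+(E)$ and $t\geq0$,
\begin{gather}
\mathbf P_\mu[X_t(f)]=\mu(P^\beta_tf),\label{eq:mean}\\
V_tf+\int_0^tP^\beta_{t-r}\big(\kappa\,(V_rf)^\gamma\big)dr=P^\beta_tf.\label{eq:cumulant}
\end{gather}

\begin{asp}\label{asp:1}
With respect to some $\sigma$-finite measure $m$ of full support, $\xi$ has a transition density $p_t(x,y)$. For every $t>0$, this density is bounded, continuous and strictly positive on $E\times E$, lies in $L^2(m\otimes m)$, and satisfies $\int_Ep_t(y,x)m(dy)\leq1$. The integrals $\int_Ep_t(x,y)^2m(dy)$ and $\int_Ep_t(y,x)^2m(dy)$ are continuous in $x$.
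\end{asp}

Write $\langle f,g\rangle_m:=m(fg)$. Under Assumption \ref{asp:1}, $P^\beta_t$ has a density $p^\beta_t(x,y)$ with respect to $m$ for $t>0$. Its generator has a principal eigenvalue $\lambda$, with strictly positive continuous right and left eigenfunctions $\phi$ and $\phi^*$; see \cite[Subsection 1.2]{RSZ}. They are normalized by $\langle\phi,\phi\rangle_m=\langle\phi,\phi^*\rangle_m=1$. Let $\widetilde\phi$ and $\widetilde\phi^*$ be the eigenfunctions obtained when $\beta$ is replaced by $0$.

\begin{asp}\label{asp:2}
$\lambda=0$.
\end{asp}

\begin{asp}\label{asp:3}
The function $\widetilde\phi$ is bounded, and $\sup_{x,y}p_t(x,y)/(\widetilde\phi(x)\widetilde\phi^*(y))$ is finite for every $t>0$.
\end{asp}

\begin{asp}\label{asp:4}
The essential infima $\gamma_0$ of $\gamma$ and $\kappa_0$ of $\kappa$, taken with respect to $m$, satisfy $\gamma_0>1$ and $\kappa_0>0$.
\end{asp}

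Throughout, $\alpha:=\gamma_0-1\in(0,1)$ and $d\nu:=\phi^*dm$. Thus $\nu(\phi)=1$, and criticality gives $\nu(P^\beta_tf)=\nu(f)$. Assumptions \ref{asp:1}--\ref{asp:3} have the following known consequence for the linear semigroup; see \cite[Subsection 1.2]{RSZ} and \cite[Theorem 2.7]{KS}. The function $\phi$ is bounded, and
\[
\delta_t:=\sup_{x,y\in E}\Big|\frac{p^\beta_t(x,y)}{\phi(x)\phi^*(y)}-1\Big|
\]
is finite for each $t>0$ and tends to $0$ as $t\to\infty$. In particular,
\begin{equation}\label{eq:mixing}
(1-\delta_t)\nu(f)\phi\leq P^\beta_tf\leq(1+\delta_t)\nu(f)\phi,\quad t>0,\ f\in\mathscr B^+(E).
\end{equation}
Taking $f=1$ and $t$ large shows that $\nu$ is a finite measure.

\begin{thm}\label{thm:main}
Let Assumptions \ref{asp:1}--\ref{asp:4} hold, and let $\mu\in\mathcal M^1_E$ be non-zero.
\begin{itemize}
\item[(1)] $\inf_{x\in E}\mathbf P_{\delta_x}(\|X_t\|=0)>0$ for every $t>0$.
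\item[(2)] As $t\to\infty$, the survival probability $\mathbf P_\mu(\|X_t\|\neq0)$ tends to $0$ and varies regularly with index $-1/\alpha$. If $m(\gamma=\gamma_0)>0$, then
\[
\eta_t^{-1}\mathbf P_\mu(\|X_t\|\neq0)\xrightarrow[t\to\infty]{}\mu(\phi),
\]
where $\eta_t:=(C_X\alpha t)^{-1/\alpha}$ and $C_X:=\langle\mathbf 1_{\gamma=\gamma_0}\kappa\phi^{\gamma_0},\phi^*\rangle_m$.
\item[(3)] Let $f\in\mathscr B^+(E)$ satisfy $0<\langle f,\phi^*\rangle_m<\infty$. Then
\[
\{r_tX_t(f);\mathbf P_\mu(\cdot\,|\,\|X_t\|\neq0)\}\xrightarrow[t\to\infty]{\operatorname{law}}\langle f,\phi^*\rangle_m\mathbf z^{(\alpha)}
\]
with $r_t=\mathbf P_\mu(\|X_t\|\neq0)/\mu(\phi)$. If $m(\gamma=\gamma_0)>0$, the same holds with $r_t=\eta_t$.
\end{itemize}
\end{thm}

This contains \cite[Theorem 1.1]{RSS}. There, part (3) is stated when $m(\gamma=\gamma_0)>0$ and $f/\phi$ is bounded, and the latter condition implies $\langle f,\phi^*\rangle_m<\infty$.

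\subsection{Methods and overview}
Without spatial motion, the cumulant equation is $V'=-\kappa V^{1+\alpha}$, so $1/(\kappa V^\alpha)$ grows at the constant speed $\alpha$. In the spatial model, the role of $\kappa z^\alpha$ is played by
\begin{equation}\label{eq:h}
h(z):=\nu\big(\kappa\phi^\gamma z^{\gamma-1}\big),\quad z>0.
\end{equation}
We show that
\begin{equation}\label{eq:idea}
\frac{d}{dt}\,\frac1{h(\nu(V_tf))}\xrightarrow[t\to\infty]{}\alpha,\quad\text{uniformly in }f.
\end{equation}
Part (2) is the case $f=\infty$. Part (3) is the case of a testing function of size $r_t$, which the uniformity allows. The reason for \eqref{eq:idea} is that the equation is linear apart from a killing term, whose rate $\kappa(V_tf)^{\gamma-1}$ is eventually small for all $f$ at once. Hence \eqref{eq:mixing} forces $V_tf$ to be nearly a multiple of $\phi$. The smallness comes from one differential inequality, which also proves part (1).

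The ideas have classical sources. Statement \eqref{eq:idea} is a spatial form of the basic lemma of Kesten, Ney and Spitzer \cite{KNS}, and deducing both limit theorems from such a lemma is the classical route for finite variance. The use of $1/h$ for infinite variance goes back to Slack \cite{Slack}; see also \cite{Imo}. Asymptotic proportionality to the eigenfunction (Proposition \ref{prop:shape}) is a familiar step for particle systems \cite{JS,AH}. For the present model and $f=\infty$, it is proved in \cite{RSS} with a spine, following Powell \cite{Pow}. Integrating a superlinear equation against an eigenfunction to get a differential inequality is Kaplan's method \cite{Kap}.

Our contribution is to show that these elementary devices suffice for the full theorem. The Kuznetsov measures, spine decompositions and ergodic lemmas of \cite{RSS} are replaced by the estimate \eqref{eq:linear}. Its Karamata theory is replaced by the mean value theorem, and its delay equation is not needed. In contrast with \cite{RSS} and \cite{CKM}, the conditional limit requires no second method, and extinction is neither assumed nor obtained from a comparison theorem. The only results quoted in the proof are \eqref{eq:mean}, \eqref{eq:cumulant} and the properties of the linear semigroup listed above.

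Section \ref{sec:prelim} records simple properties of $h$ and $V_t$. Subsections \ref{sec:1}, \ref{sec:2} and \ref{sec:3} prove the three parts of Theorem \ref{thm:main} in turn.

\section{Preliminaries}\label{sec:prelim}
\subsection{Regular variation}
For positive quantities, $A\sim B$ means $A/B\to1$. The measure $d\rho:=\kappa\phi^\gamma d\nu$ is finite and has the same null sets as $m$. Hence $h(z)=\rho(z^{\gamma-1})$ is positive and continuously differentiable on $(0,\infty)$.

\begin{lem}\label{lem:h}
As $z\downarrow0$, we have $z^{-\alpha}h(z)\to C_X$ and $zh'(z)/h(z)\to\alpha$. Moreover, if $y_t,z_t>0$ tend to $0$ and $c\in(0,\infty)$, then
\begin{equation}\label{eq:ratio}
y_t/z_t\to c\quad\Longleftrightarrow\quad h(y_t)/h(z_t)\to c^\alpha.
\end{equation}
\end{lem}

\begin{proof}
Put $g:=\gamma-\gamma_0$, so that $0\leq g<1$ $\rho$-a.e. By bounded convergence, $z^{-\alpha}h(z)=\rho(z^g)\to\rho(g=0)=C_X$. For $\epsilon>0$ we have $\rho(g\leq\epsilon)>0$ by the definition of $\gamma_0$. Splitting the numerator at $g=2\epsilon$ gives, for $z\leq1$,
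\[
0\leq\frac{zh'(z)}{h(z)}-\alpha=\frac{\rho(gz^g)}{\rho(z^g)}\leq2\epsilon+\frac{z^{2\epsilon}\|\rho\|}{z^\epsilon\rho(g\leq\epsilon)}\xrightarrow[z\to0]{}2\epsilon.
\]
This proves the second limit. The mean value theorem for $r\mapsto\log h(e^r)$ now gives $\log(h(y_t)/h(z_t))=(\alpha+o(1))\log(y_t/z_t)$, and \eqref{eq:ratio} follows.
\end{proof}

\subsection{Superprocesses}
For a Borel function $f:E\to[0,\infty]$, let $V_tf$ be the increasing limit of $V_t(f\wedge n)$. By monotone convergence, \eqref{eq:Laplace} and \eqref{eq:mean} remain true. Put $v_t:=V_t\infty$, so that
\begin{equation}\label{eq:extinction}
\mathbf P_\mu(\|X_t\|=0)=e^{-\mu(v_t)}.
\end{equation}
By \eqref{eq:Laplace}, $V_t$ preserves order. Together with the Markov property and \eqref{eq:cumulant}, this gives
\begin{equation}\label{eq:order}
V_{t+s}f=V_tV_sf\leq v_t,\qquad V_tf\leq P^\beta_tf,\qquad s,t\geq0.
\end{equation}

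Let $\mathscr H$ be the set of Borel functions $f:E\to[0,\infty]$ with $\nu(f)>0$. For $f\in\mathscr H$, define
\[
b_t(f):=\nu(V_tf)=-\log\mathbf P_\nu[e^{-X_t(f)}],\qquad a_t:=b_t(\infty)=\nu(v_t).
\]
Under $\mathbf P_\nu$, the variable $X_t(f)$ has mean $\nu(f)$. Therefore $0<b_t(f)\leq a_t$. If $\nu(f)<\infty$, differentiating the Laplace transform at zero gives, for each fixed $t$,
\begin{equation}\label{eq:tangent}
b_t(\theta f)\sim\theta\nu(f),\quad\theta\downarrow0.
\end{equation}
If $f$ is bounded, integrating \eqref{eq:cumulant} against $\nu$ shows that $t\mapsto b_t(f)$ is locally Lipschitz, with
\begin{equation}\label{eq:ode}
\frac d{dt}b_t(f)=-\nu\big(\kappa\,(V_tf)^\gamma\big)\quad\text{for a.e. }t.
\end{equation}

\section{Proofs}
\subsection{Proof of Theorem \ref{thm:main}(1)}\label{sec:1}
In view of \eqref{eq:extinction}, part (1) is contained in the following proposition.

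\begin{prop}\label{prop:small}
For each $t>0$, both $a_t$ and $\|v_t\|_\infty$ are finite. They tend to $0$ as $t\to\infty$.
\end{prop}

\begin{proof}
Fix $n\geq1$, and write $b_t:=b_t(n)$ for the constant testing function $n$. For $z\geq0$, $c>0$ and $p\in[\gamma_0,2]$,
\[
z^p\geq(c\wedge c^\alpha)(z-c).
\]
Indeed, this is trivial if $z\leq c$, and otherwise $z^p\geq c^{p-1}z$. Take $z=V_tn(x)$, $p=\gamma(x)$ and $c=b_t/(2\|\nu\|)$, and integrate against $\nu$. By \eqref{eq:ode},
\[
-b_t'\geq\kappa_0(c\wedge c^\alpha)\,b_t/2\geq C\big(b_t^2\wedge b_t^{1+\alpha}\big)\quad\text{a.e.},
\]
where $C>0$ depends only on $\kappa_0$, $\alpha$ and $\|\nu\|$. It follows that $(b_t^{-1}+b_t^{-\alpha})'\geq\alpha C$ a.e. Integrating and letting $n\to\infty$, we get
\[
a_t^{-1}+a_t^{-\alpha}\geq\alpha Ct,\quad t>0.
\]
So $a_t$ is finite and tends to $0$. By \eqref{eq:order} and \eqref{eq:mixing}, $v_{2t}\leq P^\beta_tv_t\leq(1+\delta_t)a_t\phi$. Since $\phi$ is bounded, the assertions on $\|v_t\|_\infty$ follow.
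\end{proof}

In particular, $V_sf$ is bounded for every $f\in\mathscr H$ and $s>0$. Restarting at time $s$, we see that $b_t(f)$ is locally Lipschitz on $(0,\infty)$ and satisfies \eqref{eq:ode} for every $f\in\mathscr H$.

\subsection{Proof of Theorem \ref{thm:main}(2)}\label{sec:2}
We state two propositions, deduce part (2) from them, and then give their proofs. The first describes the shape of $V_tf$, and the second its size.

\begin{prop}\label{prop:shape}
As $t\to\infty$, $V_tf(x)\sim b_t(f)\phi(x)$ uniformly in $x\in E$ and $f\in\mathscr H$.
\end{prop}

\begin{prop}\label{prop:size}
For every $\epsilon>0$ there is a $T>0$ such that
\begin{equation}\label{eq:basic}
\Big|\frac1{h(b_t(f))}-\frac1{h(b_T(f))}-\alpha(t-T)\Big|\leq\epsilon t,\quad t\geq T,\ f\in\mathscr H.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Take $f=\infty$ in both propositions. Using also \eqref{eq:extinction} and $a_t\to0$, we get
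\begin{equation}\label{eq:survival}
\mathbf P_\mu(\|X_t\|\neq0)=1-e^{-\mu(v_t)}\sim\mu(\phi)a_t,\qquad h(a_t)\sim\frac1{\alpha t}.
\end{equation}
For $u>0$ we thus have $h(a_{ut})/h(a_t)\to1/u$, and so $a_{ut}/a_t\to u^{-1/\alpha}$ by \eqref{eq:ratio}. If $m(\gamma=\gamma_0)>0$, then $C_X>0$ and $h(a_t)\sim C_Xa_t^\alpha$ by Lemma \ref{lem:h}. Hence $a_t\sim\eta_t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shape}]
Write $u_t:=V_tf$ and $b_t:=b_t(f)$. Let $t>0$ be so large that $\|v_t\|_\infty\leq1$, and put $k_t:=\|\kappa\|_\infty\|v_t\|_\infty^\alpha$. By \eqref{eq:order}, $u_{t+r}\leq v_t$ and $u_{t+r}\leq P^\beta_ru_t$ for all $r\geq0$. Hence $\kappa u_{t+r}^\gamma\leq k_tP^\beta_ru_t$ $m$-a.e. Now apply \eqref{eq:cumulant} to $u_t$. Since $P^\beta_{s-r}$ has a density for $r<s$, we obtain, everywhere on $E$,
\begin{equation}\label{eq:linear}
0\leq P^\beta_su_t-u_{t+s}=\int_0^sP^\beta_{s-r}(\kappa u_{t+r}^\gamma)dr\leq sk_tP^\beta_su_t.
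\end{equation}
Given $\epsilon\in(0,1)$, fix $s$ with $\delta_s\leq\epsilon$. By Proposition \ref{prop:small}, there is a $t_0$, independent of $f$, such that $\|v_t\|_\infty\leq1$ and $sk_t\leq\epsilon$ for $t\geq t_0$. For such $t$, \eqref{eq:linear} and \eqref{eq:mixing} give
\[
(1-\epsilon)^2b_t\phi\leq u_{t+s}\leq(1+\epsilon)b_t\phi.
\]
Integrating against $\nu$ shows that $b_{t+s}\phi$ lies between the same two bounds. So $u_{t+s}/(b_{t+s}\phi)$ lies between $(1-\epsilon)^2/(1+\epsilon)$ and its reciprocal. As $\epsilon$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:size}]
Keep the same notation. The function $1/h(b_t)$ is locally Lipschitz on $(0,\infty)$. By \eqref{eq:ode} and \eqref{eq:h}, for a.e.\ $t$,
\[
\frac d{dt}\,\frac1{h(b_t)}=\frac{b_th'(b_t)}{h(b_t)}\cdot\frac{\nu(\kappa u_t^\gamma)}{\nu(\kappa(b_t\phi)^\gamma)}.
\]
The first factor tends to $\alpha$ by Lemma \ref{lem:h}, uniformly in $f$, because $b_t\leq a_t\to0$. The second tends to $1$, uniformly in $f$, by Proposition \ref{prop:shape} and the boundedness of $\gamma$. Choose $T$ such that the product is within $\epsilon$ of $\alpha$ for all $t\geq T$ and all $f\in\mathscr H$, and integrate over $[T,t]$.
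\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(3)}\label{sec:3}
By the proof of part (2), both choices of $r_t$ satisfy $r_t\sim a_t$. Fix $\theta>0$, and put $f_t:=\theta r_tf$ and $c:=\theta\nu(f)\in(0,\infty)$.

Given $\epsilon>0$, take $T$ from Proposition \ref{prop:size}. By \eqref{eq:tangent}, $b_T(f_t)/a_t\to c$ as $t\to\infty$. Hence $h(a_t)/h(b_T(f_t))\to c^{-\alpha}$ by \eqref{eq:ratio}. Apply \eqref{eq:basic} to $f_t$ and multiply by $h(a_t)\sim1/(\alpha t)$. This gives
\[
\limsup_{t\to\infty}\Big|\frac{h(a_t)}{h(b_t(f_t))}-c^{-\alpha}-1\Big|\leq\frac\epsilon\alpha.
\]
Since $\epsilon$ is arbitrary and $b_t(f_t)\leq a_t\to0$, \eqref{eq:ratio} yields $b_t(f_t)/a_t\to(1+c^{-\alpha})^{-1/\alpha}$. Finally, by Proposition \ref{prop:shape} and \eqref{eq:survival},
\[
\mathbf P_\mu\big[1-e^{-\theta r_tX_t(f)}\,\big|\,\|X_t\|\neq0\big]
=\frac{1-e^{-\mu(V_tf_t)}}{1-e^{-\mu(v_t)}}
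\sim\frac{b_t(f_t)}{a_t}
\xrightarrow[t\to\infty]{}(1+c^{-\alpha})^{-1/\alpha}.
\]
By \eqref{eq:Zolotarev}, the limit equals $E[1-e^{-\theta\nu(f)\mathbf z^{(\alpha)}}]$. The continuity theorem for Laplace transforms completes the proof. \qed

\end{document}
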